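\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

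\title{Threefolds with nef anticanonical bundles and Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the classification of smooth complex projective threefolds $X$ with $\rho(X)=2$ and $-K_X$ big and nef by removing the assumption that $-K_X$ is big.

That classification was begun by Jahnke, Peternell and Radloff \cite{JPR05,JPR11}. It was continued by Takeuchi \cite{Ta22} and Fukuoka \cite{Fk17,Fk19} for del Pezzo fibrations, and in \cite{CM13,BL12,ACM17,CM24,Sc25,CM26} for birational contractions. All these papers suppose $(-K_X)^3>0$. We settle the remaining case $(-K_X)^3=0$, including existence and deformation type.

Two threefolds are said to lie in the same \emph{family} if they are joined by a chain of smooth projective deformations all of whose fibers have nef anticanonical bundle.

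\begin{theorem}\label{main}
The smooth rationally connected projective threefolds $X$ with $\rho(X)=2$ and $-K_X$ nef but not big form exactly $98$ families. They are listed in the appendix. There are
\begin{enumerate}
\item $18$ families for which $|{-}K_X|$ is a base point free pencil of K3 surfaces;
\item $77$ families for which $|{-}K_X|$ is a net defining a flat elliptic fibration $X\to\PN_2$;
\item $3$ families for which $-K_X$ is divisible by $2$.
\end{enumerate}
\end{theorem}

Rational connectedness is automatic when $-K_X$ is big. Here it excludes only the case $K_X\equiv0$ and, by \cite{CCM21}, locally trivial bundles of del Pezzo surfaces over an elliptic curve or of lines over an abelian or K3 surface.

The method also sharpens the lists in positive degree.

\begin{theorem}\label{big}
Consider smooth threefolds with $\rho(X)=2$ and $-K_X$ big and spanned, which are conic bundles over $\PN_2$ with discriminant of degree $\tau>0$. If $(12-\tau)^2>2(-K_X)^3+4$, then $\tau$ and $(-K_X)^3$ determine the family of $X$.
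\end{theorem}

The inequality holds for every proper conic bundle in the tables of \cite{JPR11}.

\vskip .2cm\noindent
The closest earlier work is that of Bauer and Peternell \cite{BP04} and of Xie \cite{Xi20,Xi23}, both for arbitrary Picard number. Bauer and Peternell show that $-K_X$ is semiample if its nef dimension is at most two, and they study the Mori contractions of the resulting K3 and elliptic fibrations. Xie describes the case where $-K_X$ is not semiample; the constructions in Theorem \ref{main}(3) occur there. What is new here is the exact list for $\rho=2$, and the proof that each entry exists and is a single family.

\vskip .2cm\noindent
In degree zero there is no flop, hence no second Mori contraction to compare with the first. Instead we deform $X$ until an anticanonical K3 surface $S$ has Picard number two, following Beauville \cite{Be04}, and then rebuild $X$ from $S$. For blow-ups of curves, the existence proof follows the lattice method of \cite{ACM17}. Conic bundles are rebuilt from plane curves everywhere tangent to the branch sextic of $S$. Sextic del Pezzo fibrations are constructed by a link used by Fukuoka \cite{Fk17}, and they are rebuilt from two spectral curves, in the spirit of \cite{FMW97}.

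\section{Preliminaries}

\begin{notation}\label{not}
Unless stated otherwise, $X$ is as in Theorem \ref{main}. So $H^j(\sO_X)=0$ for $j>0$, and $\Pic X=H^2(X,\ZZ)$ is torsion free. Let $\phi\colon X\to Y$ be the Mori contraction and $L$ the pull-back of the ample generator of $\Pic Y$. The nef cone is spanned by $L$ and $-K_X$. Put
$$k=K_X^2\cdot L\ge0 .$$
Thus $k=0$ if and only if $K_X^2\equiv 0$.

We use freely Mori's description of $\phi$ \cite{Mo82}, the classification of Fano threefolds \cite{IP99}, and Saint-Donat's results on K3 surfaces \cite{SD74}. For a del Pezzo fibration, $k$ is the degree of the fibers. For a conic bundle with discriminant $\Delta$ of degree $\tau$ we have $k=12-\tau$ and $c_1(\phi_*(-K_X))=9-\tau$. In this case $\tau=0$ or $\tau\ge3$, and preimages of irreducible curves are irreducible.

The $17$ families of Fano threefolds with $\rho=1$ are denoted by $\PN_3$, $Q$, $V_n$ (index two and degree $n\le5$) and $Y_\gamma$ (index one and genus $\gamma=2,\dots,10,12$). A \emph{root} on a K3 surface is a divisor class of square $-2$.
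\end{notation}

Write $-K_X=r_XA$ with $A$ primitive. The index $r_X$ divides the length of $\phi$. Length three means that $X$ is a $\PN_2$-bundle, of degree $54$. So $r_X\le2$. Since $A$ is not big, it spans an extremal ray of the pseudo-effective cone. Therefore:
\begin{equation}\label{extremal}
\begin{gathered}
\text{all members of $|A|$ are integral, and}\\
\text{no effective divisor has class $aA-bL$ with $a,b>0$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{sections}
We have $h^0(A)\ge\chi(A)-h^2(A)\ge2$. If $k=0$, then $\phi$ is the blow-up of a curve or a conic bundle with $\tau=12$.
\end{lemma}

\begin{proof}
Riemann--Roch gives $\chi(A)=4-r_X$. If $k>0$, then $A$ has numerical dimension two, and $h^2(A)=0$ by Kawamata--Viehweg vanishing.

Let $k=0$. Then $\phi$ maps no divisor to a point, which gives the second claim and $r_X=1$. We must show $h^2(-K_X)\le1$.

If $\phi$ blows up a curve $C$ of genus $g$, then $K_X^2\equiv0$ gives $-K_Y\cdot C=2g-2$. Hence $h^2(-K_X)=h^1(C,-K_Y|_C)\le1$.

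If $\phi$ is a conic bundle, put $\sE=\phi_*(-K_X)$ and let $\ell$ be a general line. The three summands of $\sE|_\ell$ have total degree $-3$. None is positive, because $-K_X$ is nef and $-K_X\cdot(-K_X-L)\cdot L=-2$. So $h^0(\sE^*(-4)|_\ell)=0$ and $h^0(\sE^*(-3)|_\ell)\le1$. It follows that $h^0(\sE^*(-4))=0$ and $h^2(\sE)=h^0(\sE^*(-3))\le1$.
\end{proof}

\begin{lemma}\label{open}
In a smooth projective deformation of $X$, the anticanonical bundle is nef on all fibers over a Zariski neighborhood of the given point.
\end{lemma}

\begin{proof}
On nearby fibers $h^0(A)\ge2$, by semicontinuity of $h^2$. All members of $|A|$ remain integral, since a limit of non-integral divisors is not integral. So a curve negative on $A$ lies in the intersection of two members and has bounded degree. The Chow scheme of such cycles is proper over the base and has no point over the given one.
\end{proof}

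Consequently, threefolds as in \ref{not} which occur in a deformation over an irreducible base lie in one family. We use this without further comment. The Picard numbers of the complete intersections and double covers below are given by the Lefschetz theorem.

\begin{proposition}\label{spanned}
If $r_X=1$, then $-K_X$ is spanned. For $k=0$ it defines a K3 fibration $f\colon X\to\PN_1$. For $k>0$ it defines a flat elliptic fibration $f\colon X\to\PN_2$, and $H^1(-K_X)=0$. In both cases $-K_X=f^*\sO(1)$.
\end{proposition}

\begin{proof}
Any $S\in|{-}K_X|$ is an integral Gorenstein surface with $\omega_S=\sO_S$, $H^1(\sO_S)=0$ and $\chi(\sO_S)=2$. The bundle $N=-K_X|_S$ has sections, and they all lift to $X$. Let $Z$ be the base locus and let $s\in H^0(N)$ be general.

Since $N$ is nef and $N^2=0$, it has degree zero on every component of $\mathrm{div}(s)$. So a component which is not contained in $Z$ is disjoint from $Z$. Hence $\mathrm{div}(s)$ is a disjoint union of Cartier divisors $\Gamma_1$ and $\Gamma_2$, where $\Gamma_1$ has support $Z$ and $\Gamma_1^2=0$.

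Suppose $Z\ne\emptyset$. Riemann--Roch and duality give $h^0(\sO_S(\Gamma_1))\ge2$. So there is a non-constant rational function $u$, regular outside $Z$, with $us\in H^0(N)$. On the normalization of $S$, the general section $s$ has minimal order along each of the finitely many curves over $Z$. Thus $u$ has no poles there, a contradiction.

Now take $S$ general. It is a smooth K3 surface, and $N=ne$ with $e$ an elliptic curve and $n\ge0$. So $h^0(-K_X)=n+2$, and $n=0$ if and only if $k=0$. For $n>0$ the image of $X$ is a surface of degree $n$ in $\PN_{n+1}$. For $n\ge2$ such a surface has reducible hyperplane sections, against \eqref{extremal}. Hence $n=1$, and $h^1(-K_X)=0$ by Riemann--Roch.

Finally, a divisor $D\equiv aK_X+bL$ mapped to a point satisfies $K_X\cdot D\equiv0$. Intersecting with $K_X$ and $L$ gives $a=b=0$. So $f$ is flat.
\end{proof}

Note that $(\phi,f)$ is finite, since $L-K_X$ is ample.

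\begin{proposition}\label{K3}
There are exactly $18$ families with $k=0$, those of Table \ref{tK3}.
\end{proposition}

\begin{proof}
If $\phi$ is a conic bundle, then $X\to\PN_2\times\PN_1$ is a double cover, and adjunction gives the branch divisor. If $\phi$ blows up $C$, then two anticanonical divisors of $Y$ generate $\sI_C$. Conversely, both constructions yield threefolds with $k=0$. The second applies to all $17$ families of $Y$, since $-K_Y$ is always spanned. The parameter spaces are irreducible.
\end{proof}

\begin{proposition}\label{length}
There are exactly five families for which $\phi$ has length two. Three have index two and are listed in Table \ref{tindex}. The other two are the divisors of type $(3,2)$ in $\PN_1\times\PN_3$ and the blow-ups of $Y_5$ in a point.
\end{proposition}

\begin{proof}
{\bf 1.) Quadric bundles.} Here $X\in|2\zeta+\mu L|$ on $\PN(\sF)$, where $\zeta$ is the tautological class and $\sF=\phi_*\zeta$ has rank four and degree $c$. We have
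$$-K_X=2\zeta+(2-c-\mu)L,\qquad (-K_X)^3=48-8c-16\mu .$$
After twisting, $(c,\mu)=(0,3)$ or $(-2,4)$. By \eqref{extremal}, $\sF$ has no positive summand.

In the first case $\sF$ is trivial and $X$ has type $(3,2)$. Regard a general such $X$ as a family of nonzero binary cubics over $\PN_3$ with a marked root. Dividing by the root gives three sections of $2\zeta-L$ without common zero. So $-K_X$ is nef.

In the second case $\sF$ is an extension of $\sO^3$ by $\sO(-2)$. Since $H^1(S^2\sF(4))=0$ for all such extensions, the parameter space is irreducible. An example is the double cover of $\PN_1\times\PN_2$ branched in type $(4,2)$.

\vskip .1cm\noindent
{\bf 2.) $\PN_1$-bundles.} For $X=\PN(\sF)$ over $\PN_2$ we have $(-K_X)^3=54+2(c_1^2-4c_2)$. After twisting, $(c_1,c_2)=(-1,7)$ and $A=\zeta+2L$. By \eqref{extremal}, $H^0(\sF)=0$, so $\sF$ is stable. These bundles have an irreducible fine moduli space \cite{Hu79}. An example is a general divisor of type $(3,1)$ in $\PN_2\times\PN_2$.

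\vskip .1cm\noindent
{\bf 3.) Blow-ups of a smooth point $p$.} Here $(-K_Y)^3=8$, so $Y$ is $V_1$ or $Y_5$. Both parameter spaces are irreducible. Let $p$ be general and let $E$ be the exceptional divisor.

For $V_1$, the base locus of the pencil $|A|=|L-E|$ is an irreducible curve of degree zero on $A$. So $A$ is nef. The threefold $Y_5\subset\PN_6$ is an intersection of three quadrics, and no line on it passes through $p$. So the three conics which the quadrics induce on $E$ have no common zero, and $-K_X=L-2E$ is spanned.
\end{proof}

\noindent{\bf In the classification we assume from now on that $k>0$ and that $\phi$ has length one.} Then $\Pic X=\ZZ K_X\oplus\ZZ L$.

\section{Anticanonical K3 surfaces}

In this section $X$ is any smooth rationally connected projective threefold, and $S\in|{-}K_X|$ is a smooth K3 surface. We write $N=-K_X|_S$. For Fano threefolds the next lemma is due to Beauville \cite{Be04}; for a weak Fano version see \cite{KLPZ26}. No positivity is needed.

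\begin{lemma}\label{defo}
Suppose that $\Pic X\to\Pic S$ is injective, with image $\Lambda$. Then $(X,S)$ has a smooth universal deformation space. Its map to the space of deformations of $S$ preserving $\Lambda$ is smooth of relative dimension $h^{1,2}(X)$.
\end{lemma}

\begin{proof}
Put $T=T_X(-\log S)\simeq\Omega^2_X(\log S)$. The map $T\to T_S\simeq\Omega^1_S$ is the residue. We get $H^0(T)=0$ and an exact sequence
$$0\to H^1(\Omega^2_X)\to H^1(T)\to H^1(\Omega^1_S)\to H^2(\Omega^2_X)\to H^2(T)\to0 .$$
The Gysin map $H^1(\Omega^1_S)\to H^2(\Omega^2_X)$ is dual to restriction. So it is onto, and its kernel is $\Lambda^\perp$, the tangent space to the deformations preserving $\Lambda$.
\end{proof}

If $\rho(X)=2$ and $L$ comes from a Mori contraction as in \ref{not}, then $L$ stays nef and not ample under small deformations \cite{Wi91}. So the contraction deforms with $X$.

\begin{corollary}\label{makenef}
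Let $\rho(X)=2$, $K_X^3=0$ and $K_X^2\cdot L>0$ for a nef divisor $L$. If the $\QQ$-span of $\Pic X$ contains no root of $S$, then $X$ has arbitrarily small deformations with nef anticanonical bundle.
\end{corollary}

\begin{proof}
The classes $N$ and $L$ are independent on $S$. Deform $(X,S)$ so that $\rho(S)=2$. Then $S$ has no roots, so $N$ is nef. Hence so is $S$.
\end{proof}

\begin{proposition}\label{common}
Let $X$ and $X'$ have Picard number two and spanned anticanonical bundle with $H^1(-K)=0$. Assume for both that $\Pic=\ZZ K\oplus\ZZ L$ and that two general anticanonical divisors meet in a connected curve. Assume also that the forms $-K\cdot D\cdot D'$ have the same nondegenerate matrix in the basis $K,L$.

Then $X$ and $X'$ can be moved in their families so that they contain the same anticanonical K3 surface $S$, with the same classes $N$ and $L$, and $\Pic S=\ZZ N\oplus\ZZ L$.
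\end{proposition}

\begin{proof}
We first show that $\Lambda=\Pic X$ is primitive in $H^2(S,\ZZ)$. Blow up the base curve of a general anticanonical pencil, and let $S_\eta$ be the generic fiber over $\CC(t)$. The exceptional divisor is irreducible and restricts to $-K_X$ on $S_\eta$. So $\Pic S_\eta=\Lambda$. By Tsen's theorem this is the group of Galois invariants in the torsion free group $\Pic S_{\bar\eta}$. Hence it is primitive.

Since $\Lambda$ has rank two, the moduli space of $\Lambda$-polarized K3 surfaces with $L+N$ ample is irreducible \cite{Do96}. Embed $X$ by a large multiple of $L-K_X$, and take an irreducible neighborhood of $(X,S)$ in the flag Hilbert scheme over which $-K$ is spanned. By Lemma \ref{defo} it dominates the moduli space. The same holds for $X'$. Take for $S$ a very general point of both images.
\end{proof}

\begin{lemma}\label{model}
Let $\sX$ and $\sX'$ be smooth varieties of dimension at least three, projective over a smooth curve $B$. Let $\sS$ be embedded over $B$ in both as a smooth, relatively ample divisor which is anticanonical locally over $B$. Suppose that all fibers of $\sX$, $\sX'$ and $\sS$ are integral. Then an isomorphism of the generic fibers which is the identity on $\sS$ extends to an isomorphism $\sX\simeq\sX'$.
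\end{lemma}

\begin{proof}
We work near $0\in B$, with fibers $X_0$, $X'_0$ and $S_0$. Generators of $K_\sX+\sS$ and $K_{\sX'}+\sS$ differ by a rational function on $B$. Taking residues shows that it is a unit. So the two pairs have the same discrepancies. If $X_0$ and $X_0'$ define the same valuation, the map is an isomorphism in codimension one, hence an isomorphism by ampleness of $\sS$.

Otherwise $X'_0$ is exceptional over $(\sX,\sS)$, with discrepancy zero. The center of such a divisor is a divisor in $\sS$, so it is $S_0$. Blow up $S_0$. The new pair is normal, crepant over the old one, and smooth near the strict transform of $\sS$. So we can repeat the argument. After finitely many steps \cite[Lemma 2.45]{KM98} we reach $(\sX_n,\sS_n)$, on which $X'_0$ is the last exceptional divisor $E_n$.

The normal bundle of $\sS_n\simeq\sS$ is relatively ample. So $\sS_n$ is nef and big over $B$, hence semiample by the base point free theorem. The associated morphism does not contract $E_n$. It contracts all other components of the special fiber, since they are disjoint from $\sS_n$. Its image therefore agrees with $\sX'$ in codimension one, and so is $\sX'$. Thus $X_0$ is exceptional over the smooth variety $\sX'\setminus\sS$ with discrepancy zero. This is absurd.
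\end{proof}

\section{Del Pezzo fibrations}

\begin{setup}
In this section $\phi\colon X\to\PN_1$ is a del Pezzo fibration with fiber $F$, of degree $k\le6$. The finite map $X\to\PN_1\times\PN_2$ has degree $k$, so $k\ge2$.
\end{setup}

\begin{proposition}\label{dplow}
For each $k=2,3,4,5$ there is exactly one family.
\end{proposition}

\begin{proof}
For $k=2$, $X$ is a double cover branched in type $(4,4)$, and every smooth such cover occurs.

Let $k\ge3$, and let $W\subset\PN_{k+3}$ be a smooth del Pezzo fivefold of degree $k$ with hyperplane class $H$. Define $X\subset\PN_1\times W$ by $t_0x_j+t_1y_j=0$ for $j=0,1,2$, with general linear forms $x_j,y_j$. Then $\rho(X)=2$ and $K_X^3=0$. The bundle $-K_X=H-F$ is spanned by the sections $x_j/t_1=-y_j/t_0$. This proves existence.

For arbitrary $X$, the bundle $\phi_*(-K_X)$ has $h^0=3$, $h^1=0$ and no positive summand. Hence
$$\sE=\phi_*(-K_X+F)=\sO(1)^3\oplus\sO^{k-2}.$$
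We have $X\subset\PN(\sE)$. Its fibers are arithmetically Gorenstein: they are cubics, intersections of two quadrics, or Pfaffian surfaces \cite{Fj90,Ta22}. Let $\xi$ be the tautological class. For $k=3$, adjunction gives $X\in|3\xi|$.

For $k=4,5$ let $\sQ$ be the kernel of $S^2\sE\to\phi_*\sO_X(2\xi)$. Both bundles have degree $3k+6$, the second because $\chi(-2K_X)=5$. So $\deg\sQ=0$. As $-K_X$ is spanned, its three sections form a regular sequence in the coordinate ring of each fiber. So restriction to $\PN(\sO^{k-2})$ makes $\sQ$ a subbundle of $S^2(\sO^{k-2})$. Therefore $\sQ$ is trivial. For $k=4$ it follows that $X$ is an intersection of two members of $|2\xi|$.

For $k=5$ let $q$ be the column formed by a basis of $H^0(\sQ)$. On each fiber, the skew matrices $M$ of linear forms with $Mq=0$ form a line. Indeed, let $M_0$ be the Buchsbaum--Eisenbud matrix. Then $M=M_0P=P^tM_0$ with $P$ constant. So $P^t$ induces an endomorphism of the ideal, and is scalar. These lines form a line subbundle $\sM\subset\bigwedge^2\CC^5\otimes\sE$. Taking Pfaffians gives $\sM^2\simeq\sO\cdot q$, so $\sM$ is trivial. Hence $X$ is defined by the Pfaffians of a skew $5\times5$ matrix with entries in $H^0(\xi)$.

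In each case the equations of $X$ range over an open subset of a vector space.
\end{proof}

\begin{notation}
Let $k=6$. The geometric generic fiber of $\phi$ has three conic classes $C_1,C_2,C_3$ and two twisted cubic classes $A_1,A_2$. Galois acts transitively on both sets, since $\rho(X)=2$. So they define smooth connected curves $B_2$ and $B_3$, of degrees $3$ and $2$ over $\PN_1$. Let $g_2,g_3$ be the genera. Fukuoka \cite[Theorem A]{Fk18} proves
$$(-K_X)^3=22-4g_2-6g_3,\qquad h^{1,2}(X)=g_2+g_3 .$$
Hence $(g_2,g_3)=(4,1)$ or $(1,3)$, and $h^{1,2}(X)=5$ or $4$.
\end{notation}

\begin{proposition}\label{sixexist}
Both cases exist.
\end{proposition}

\begin{proof}
(1) Let $F,H$ be the hyperplane classes of $\PN_1\times\PN_3$, and let $s$ be the graph of a linear embedding $\PN_1\to\PN_3$. The sheaf $\sI_s(1,2)$ is spanned. Two general sections $Q_0,Q_1$ cut out a smooth K3 surface $S\supset s$, with
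$$H^2=H\cdot F=4,\qquad H\cdot s=F\cdot s=1 .$$
Containing $\PN_1\times\{x\}$ imposes four conditions on $(Q_0,Q_1)$, or two if $x$ lies on the image of $s$. So $S$ contains no such line, and embeds in $\PN_3$ as a quartic. In particular $|H-s|$ is an elliptic pencil.

On the fiber over $t$, the pair $(Q_0,Q_1)$ can be any pair of quadrics through $s(t)$. The pairs whose intersection contains a line or a conic have codimension two. So all fibers of $S\to\PN_1$ are integral.

\vskip .1cm\noindent
(2) For $j=1,2$ let $W=\{l_0Q_0+l_1Q_1=0\}$, where $l_0,l_1$ are general binary forms of degree $j-1$. This is smooth along $S$, and elsewhere by Bertini. It is a quadric bundle with $\rho(W)=2$ and $h^{1,2}(W)=2j-1$. Moreover
$$S\in|{-}K_W|=|2H+(2-j)F| .$$
Choose a general curve $T\in|H-s+(2-j)F|$ on $S$. It is a smooth connected trisection, of genus $4$ for $j=1$ and of genus $1$ for $j=2$.

Let $Z=\Bl_TW$. Then $S\in|{-}K_Z|$ has normal bundle $H+s$, of degree $5$ on the fibers of $S$. So $-K_Z$ is nef over $\PN_1$, and the vertical $K_Z$-trivial curves miss $S$.

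On the geometric generic quadric, no two of the three points of $T$ lie on a line. Otherwise every pair would, by Galois transitivity, and the three points would be collinear. But a line meets the fiber of $S$ in length two. Hence the generic fiber of $Z$ is a quintic del Pezzo surface.

\vskip .1cm\noindent
(3) All fibers of $Z$ are irreducible, so there are only finitely many vertical $K_Z$-trivial curves. Let $Z^+\supset S$ be their flop; it is smooth \cite{Ko89}. The second extremal contraction $Z^+\to X$ over $\PN_1$ is $K$-negative and contracts no vertical divisor. On the generic fiber it must blow down the conic through the three points. So it contracts a ruled surface $G$ to a section, and $X$ is a smooth sextic del Pezzo fibration with $\rho(X)=2$.

On the generic fiber of $S$ we have $G\sim H-T\sim s$. The vertical curves of $G$ are smooth and rational, so none is a fiber of $S$. Hence $G|_S=s$, and $S$ maps isomorphically to an anticanonical divisor of $X$, with
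$$N=H+2s,\qquad N^2=0,\qquad N\cdot F=6,\qquad N\cdot s=-3 .$$
A root $D=(xF+yN)/6$ would have $x,y\in\ZZ$ and $xy=-6$, while $D\cdot s\in\ZZ$ gives $x\equiv3y \pmod 6$. There is no solution. So Corollary \ref{makenef} applies. Finally, $h^{1,2}(X)=h^{1,2}(W)+g(T)$ equals $5$ for $j=1$ and $4$ for $j=2$.
\end{proof}

Now fix a K3 surface $S$ with $\Pic S=\ZZ N\oplus\ZZ F$, where $N^2=F^2=0$ and $N\cdot F=6$. It has no roots, so all members of $|F|$ are integral. For $n=2,3$ let $S_n\to\PN_1$ be the moduli space of torsion free sheaves of rank one and degree $n$ on these curves. It is a K3 surface of Picard number two \cite[Chapters 10, 11]{Hy16}. If $X$ contains $S$, then restricting the $C_j$ and the $A_i$ to $S$ defines morphisms over $\PN_1$
$$\beta_n\colon B_n\to S_n,\qquad D_n=\beta_n(B_n).$$

\begin{lemma}\label{inj}
The maps $\beta_n$ are injective.
\end{lemma}

\begin{proof}
Suppose two points over $t\in\PN_1$ have the same image. One of them is unramified. It corresponds to a class $P$ defined over the completed local ring $R$ at $t$. Since $X$ is smooth, $P$ extends to a line bundle on $X_R$. Let $P'$ be a class belonging to the other point, defined over a Galois extension $R'$.

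Extend $P'-P$ to a reflexive sheaf $\sG$ on the normal scheme $X_{R'}$. The extension is unique, because the special fiber $X_t$ is integral. The sheaf $\sF=\sG|_{X_t}$ is torsion free of rank one. Write $\omega=\omega_{X_t}$. Since $(P'-P)^2=-2$ and $K\cdot(P'-P)=0$, flatness gives
$$\chi(\sF\otimes\omega^j)=\chi(\omega^j)-1=3j(j-1).$$
Comparing Hilbert polynomials, we find $\Hom(\sO,\sF)=\Hom(\sF,\omega)=0$. So $\sF$ has no cohomology. Also $H^0(\sF\otimes\omega)=0$.

Suppose $\Hom(\sF,\sO)=0$. Then $\sF\otimes\omega$ has no cohomology either. Hence the restriction of $\sF$ to $\Gamma=S\cap X_t$ has none. It is therefore torsion free and different from $\sO_\Gamma$. But the images of the two points are $P|_\Gamma$ and $(\sF\otimes P)|_\Gamma$, so they differ, a contradiction.

So $\sF$ embeds in $\sO$, and is the ideal sheaf of a point $x$. In particular $\sG$ is not invertible, and $P'$ is not defined over $R$. Thus $n=2$, and $P'$ is conjugate to the third conic class $P''$. The conjugate of $\sG$ also restricts to $\sF$. Both sheaves are invertible along $X_t\setminus\{x\}$. Hence the line bundle
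$$(P'-P)+(P''-P)=-K_X-3P$$
is trivial on $X_t\setminus\{x\}$, and so on $X_t$. But its square is $-6$.
\end{proof}

\begin{lemma}\label{torelli}
The curves $D_2$ and $D_3$ determine $X$ up to an isomorphism which is the identity on $S$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the geometric generic fiber of $S$. The two curves give the bundles $A_i|_\Gamma$ and $C_j|_\Gamma$. Embed $\Gamma$ in the plane by $A_1|_\Gamma$. The geometric generic fiber of $X$ is the blow-up of the three points $(A_1-C_j)|_\Gamma$.

An automorphism of this surface fixing $\Gamma$ pointwise preserves $A_1$, by Lemma \ref{inj}. So it comes from the plane and is trivial. Hence, for two threefolds with the same curves, the isomorphism of geometric generic fibers is unique and descends to $\CC(t)$. Now apply Lemma \ref{model}.
\end{proof}

\begin{proposition}\label{six}
For $k=6$ there are exactly two families.
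\end{proposition}

\begin{proof}
Consider two families with the same $(g_2,g_3)$. By Proposition \ref{common} both have members containing one surface $S$ as above. By Lemma \ref{defo}, in each family the threefolds containing $S$ depend on $g_2+g_3$ moduli. By Lemma \ref{torelli} so do the pairs $(D_2,D_3)$.

Consider a family of integral curves of geometric genus $g\ge1$ on a K3 surface. Its tangent space at a general point injects into $H^0(\omega_B(-Z))$, where $B$ is the normalization and $Z$ is the ramification divisor of its map to the surface (Arbarello--Cornalba; see \cite{DS17}). So the family has dimension at most $g$, and equality forces $Z=0$.

It follows that $D_n$ moves in exactly $g_n$ parameters, and that $\beta_n$ is an immersion for general $X$. By Lemma \ref{inj} it is then an embedding. Thus $D_n^2=2g_n-2$, and $D_n$ has degree $5-n$ over $\PN_1$. Since $\rho(S_n)=2$, these two numbers determine the class of $D_n$. Moreover $\dim|D_n|=g_n$.

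So both families give dense constructible subsets of the same variety $|D_2|\times|D_3|$. By Lemma \ref{torelli} they have a common member.
\end{proof}

\section{Conic bundles}

\begin{setup}\label{double}
Let $\pi\colon S\to\PN_2$ be a double cover branched along a smooth sextic $R$, which we identify with the ramification curve. Let $L=\pi^*\sO(1)$, and let $N$ be any line bundle with $N\cdot L=12-\tau$, where $\tau>0$. Put
$$\sV=\pi_*N,\qquad\lambda=\tau-6 .$$
Then $c_1(\sV)=9-\tau$, and $S\subset\PN(\sV)$ is defined by a section $q_0$ of $S^2\sV(\lambda)$. Its determinant is an equation of $R$. The cokernel of $q_0\colon\sV^*\to\sV(\lambda)$ is the line bundle
$$\theta=(N+\lambda L)|_R,\qquad\deg\theta=3\tau .$$
The adjugate $q_0^{\rm adj}$ gives an isomorphism $\theta^2\simeq\sO_R(\tau)$. Define
$$\sA(S,N)=\{(\sigma,\delta)\in H^0(\theta)\times H^0(\sO_{\PN_2}(\tau))\mid\delta|_R=-\sigma^2\}.$$
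This is an affine bundle over $H^0(\theta)$, hence irreducible.
\end{setup}

\begin{lemma}\label{contact}
The variety $\sA(S,N)$ parametrizes the pairs consisting of an extension $0\to\sO\to\sE\to\sV\to0$ and a lift $q\in H^0(S^2\sE(\lambda))$ of $q_0$. Here $\delta=\det q$.

Suppose $\sigma\ne0$ and $\Delta=\{\delta=0\}$ is smooth. Then $X=\{q=0\}\subset\PN(\sE)$ is a smooth conic bundle, and $S\in|{-}K_X|$ has normal bundle $N$. We have $\rho(X)=2$ if and only if $\det q_0|_\Delta$ is not the square of a cubic form.
\end{lemma}

\begin{proof}
In a local splitting of the extension,
$$q=\begin{pmatrix}q_0&b\\ b^t&c\end{pmatrix},\qquad\det q=c\det q_0-q_0^{\rm adj}(b,b).$$
Changing the splitting by $v\in\sV^*$ adds $q_0v$ to $b$. So $b$ defines a section $\sigma$ of $\theta$, and $(\sigma,\det q)\in\sA(S,N)$.

Conversely, lift $\sigma$ to sections $b_i$ of $\sV(\lambda)$ on an affine cover. Then $b_i-b_j=q_0v_{ij}$ for a unique cocycle $v_{ij}$, which defines $\sE$. The sections
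$$c_i=\bigl(\delta+q_0^{\rm adj}(b_i,b_i)\bigr)/\det q_0$$
are regular, and the resulting matrices glue. The lifts can be chosen linear in $\sigma$, so we obtain an algebraic family. The two constructions are inverse to each other.

If $\Delta$ is smooth, so is $X$. Adjunction shows that $-K_X$ is the tautological class, and $S=X\cap\PN(\sV)$. Over $\Delta$, the two lines of the conic are separated by a square root of $\det q_0$. This gives the last claim.
\end{proof}

\begin{proposition}\label{conicunique}
Theorem \ref{big} holds. In degree zero there is at most one family for each $3\le\tau\le9$.
\end{proposition}

\begin{proof}
In both situations Proposition \ref{common} applies, and $(12-\tau)^2-2N^2>4$. So two threefolds with the same invariants may be assumed to contain the same $S$, with $\Pic S=\ZZ N\oplus\ZZ L$. By the inequality no root is orthogonal to $L$. Hence $S\to\PN_2$ is finite, and we are in Setup \ref{double}. Applying $\phi_*$ to $0\to\sO_X\to\sO_X(-K_X)\to N\to0$ shows that both threefolds occur over $\sA(S,N)$.
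\end{proof}

The next argument is a variant of Mumford's parity argument for theta characteristics.

\begin{lemma}\label{parity}
The case $\tau=3$ does not occur in degree zero.
\end{lemma}

\begin{proof}
Put $\sE=\phi_*(-K_X)$. The equation of $X$ in $\PN(\sE)$ gives a sequence
$$0\to\sE^*\stackrel{q}{\to}\sE(-3)\to\eta\to0,$$
where $\eta$ is torsion free of rank one on the reduced cubic $\Delta$. By \eqref{extremal}, $H^0(\sE(-3))=0$. So $H^0(\sE^*)=0$ and $H^2(\sE(-3))=0$. Hence
$$h^1(\sE^*)=h^1(\sE(-3))=-\chi(\sO_{\PN_2}(-3))-\chi(S,N-3L)=15 .$$
The form $q(a\cup b)\in H^2(\sO(-3))$ on $H^1(\sE^*)$ is alternating, so its radical is not zero. By Serre duality this radical is $H^0(\eta)$.

Take $0\ne s\in H^0(\eta)$. Since $\det\sE=\sO(6)$, the section $q^{\rm adj}(s,s)$ lies in $H^0(\sO_\Delta)=\CC$. At the generic point of a component where $s\ne0$, write $q=\mathrm{diag}(a,b,0)$. Then $q^{\rm adj}(s,s)=abs_3^2$ with $s_3\neq0$, so $ab$ is a square. The preimage of this component is therefore reducible, contradicting $\rho(X)=2$.
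\end{proof}

\begin{theorem}\label{conic}
There is exactly one family of proper conic bundles for each $4\le\tau\le10$, and there are no others.
\end{theorem}

\begin{proof}
The spanned bundle $L$ has degree $k=12-\tau>0$ on an elliptic fiber of $f$. So $\tau\le10$. By the last two results, it remains to treat $\tau=10$ and to prove existence for $4\le\tau\le9$.

\vskip .1cm\noindent
{\bf 1.) $\tau=10$.} The elliptic fibers are double covers of lines. So $(\phi,f)$ is a double cover of a divisor of type $(1,1)$ in $\PN_2\times\PN_2$. This divisor is smooth, because $\phi$ is equidimensional. The branch divisor has type $(4,2)$, and every smooth such cover occurs.

\vskip .1cm\noindent
{\bf 2.) $6\le\tau\le9$.} Choose $S$ with $\Pic S=\ZZ N\oplus\ZZ L$, where $L^2=2$, $N^2=0$ and $N\cdot L=k$. There are no roots, so we may take $L$ ample and $N$ nef. Since $R$ has genus $10$, $\theta$ has a section $\sigma\ne0$.

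We may add any multiple of $\det q_0$ to $\delta$. So the general $\Delta$ is smooth: outside $R$ by Bertini, and at the zeros of $\sigma$ because $R$ is smooth. The resulting $X$ has $-K_X$ nef and $K_X^3=0$.

Suppose $\det q_0=G^2+h\delta$ with $G$ a cubic. As $R$ is reduced, $\tau=6$ and $h$ is a nonzero constant. Then $\theta\simeq\sO_R(3)$. But $H^0(\theta(-3))=0$, because $H^0(\sV(-3))=0$ and $H^1(\sV^*(-3))=H^1(S,N)^*=0$. So $\rho(X)=2$.

\vskip .1cm\noindent
{\bf 3.) $\tau=4,5$.} We modify a Fano conic bundle $X_1$. For $\tau=4$ let $X_1$ be a general blow-up of $V_4$ in a conic. For $\tau=5$ let it be a general Fano blow-up of $\PN_3$ in a curve of degree $7$ and genus $5$. These are the Mori--Mukai families 2.16 and 2.9. Each is a conic bundle with smooth discriminant $\Delta$ of degree $\tau$. If $H$ is the pull-back of the hyperplane class, then $-K_{X_1}=H+L$, and $(H,L)$ embeds $X_1$ in $\PN_5\times\PN_2$ or $\PN_3\times\PN_2$.

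Let $\Gamma$ be a fiber of the blow-up for $\tau=4$, and a general secant line of the blown-up curve for $\tau=5$. Then $L\cdot\Gamma=1$ and $H\cdot\Gamma=\tau-4$. The curve $\Gamma$ is cut out by forms of type $(1,1)$, so a general $S\in|{-}K_{X_1}|$ containing it is smooth.

We claim that $S\to\PN_2$ is finite. Let $l$ be an equation of the line $\ell=\phi(\Gamma)$, and consider the sections $l\cdot H^0(H)$. They show that outside $\ell$ a smooth conic imposes three conditions on $S$, and a component of a singular conic imposes two. Over $\ell$, a smooth conic imposes two conditions, since $\sI_\Gamma(-K_{X_1})$ is spanned. The finitely many other components impose at least one. This proves the claim.

By Lemma \ref{contact}, $X_1$ gives a point $(\sigma,\delta)$ of $\sA(S,H+L)$. Here $\sigma\neq0$, since $\tau<6$. Put
$$N=H+2\Gamma .$$
On $S$ we have $(H^2,H\cdot L)=(8,6)$ or $(4,5)$. Hence
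$$N^2=0,\qquad N\cdot L=12-\tau,\qquad N\cdot\Gamma=\tau-8 .$$
If $\iota$ is the covering involution, then $N-(H+L)=\Gamma-\iota\Gamma$ is trivial on $R$. So $N$ and $H+L$ have the same $\theta$. After rescaling $\sigma$, we may regard $(\sigma,\delta)$ as a point of $\sA(S,N)$. The curves $\Delta$ and $R$ are unchanged. So we get a smooth conic bundle $X$ with $\rho(X)=2$ and $K_X^3=0$.

The class $N$ is primitive. For $\tau=5$ this follows from the intersection numbers $7$ and $-3$. For $\tau=4$ only divisibility by $2$ is possible, and $H$ is primitive on $S$ by the Lefschetz theorem. Complete $N$ to a basis $N,M$ of the saturation of $\ZZ N\oplus\ZZ L$, and write $L=aM+bN$. Then $2a$ divides $L^2=2$. So $\ZZ N\oplus\ZZ L$ is saturated. It has no roots, as $k>2$. Now apply Corollary \ref{makenef}.
\end{proof}

\section{Birational contractions}

Let $E$ be the exceptional divisor of $\phi$.

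\begin{proposition}\label{point}
There is exactly one family in which $E$ is a quadric contracted to a point. There is exactly one in which $E=\PN_2$ has normal bundle $\sO(-2)$.
\end{proposition}

\begin{proof}
In the first case $L=-K_X+E$ and $L^3=2$. Since $H^1(-K_X)=0$, the bundle $L$ is spanned by $H^0(-K_X)$ and one more section. So $(L,-K_X)$ maps $X$ two to one onto $\Bl_p\PN_3\subset\PN_3\times\PN_2$. By adjunction the branch divisor is the strict transform of a sextic with a double point at $p$. This linear system is ample and spanned, and every smooth member occurs.

In the second case $-K_X|_E=\sO(1)$, so $E$ is a section of $f$. It is $f$-ample, because $\rho(X)=2$. Hence all fibers are integral. So $X$ is a Weierstrass model $y^2=x^3+a_8x+a_{12}$, with $a_j$ a ternary form of degree $j$. The general such model is the blow-up of the only singular point of a quasi-smooth hypersurface of degree $12$ in $\PN(1^3,4,6)$. Hence it is smooth with $\rho=2$.
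\end{proof}

\begin{setup}
Now let $X=\Bl_CY$. Write $-K_Y=rH$ with $H$ the ample generator, and $2m=rH^3$. For $Y=Y_\gamma$ we have $m=\gamma-1$.

A general $S\in|{-}K_X|$ contains no fiber of $E$. So it embeds in $Y$ as an anticanonical divisor. The classes $H$ and $N$ span a lattice $\Lambda$ with
$$H^2=2m,\qquad H\cdot N=k,\qquad N^2=0,\qquad C=rH-N .$$
So $C$ has degree $2rm-k$ and genus $r(rm-k)+1$. The lattice $\Lambda$ has roots if and only if $m+1=bk$ for an integer $b$. They are then $\pm\Gamma$, where $\Gamma=H-bN$ and $H\cdot\Gamma=m-1$.
\end{setup}

\begin{lemma}\label{bounds}
The pair $(Y,k)$ appears in Table \ref{tcurve}.
\end{lemma}

\begin{proof}
From $g(C)\ge0$ we get $k\le rm$ for $r\ge2$, and $k\le m+1$ for $r=1$. If $m=1$, then $k\le2$ and $H\cdot\Gamma=0$, although $H$ is ample. This excludes $V_1$ and $Y_2$.

So $H$ is spanned, and a smooth elliptic curve $e\in|N|$ has degree $k\ge2$. On $\PN_3$ we have $k\ge3$. On $Q$ we have $k\ge4$, since $Q$ contains no plane cubic. For $V_2$ and $k=3$ we get $C^2>0$ and $C\cdot\Gamma=-1$, which is impossible.

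Serre's construction gives a rank two bundle
$$0\to\sO_Y\to\sG\to\sI_e(rH)\to0 .$$
If $r=2$, then $H^0(\sG(-2H))=0$ and $\sG$ is semistable. Bogomolov's inequality gives $k\ge H^3$.

If $r=1$ and $\gamma\ge4$, then $H$ is very ample. By the Noether--Lefschetz theorem a very general $S'\in|H|$ has $\Pic S'=\ZZ H$. The bundle $\sG'=\sG|_{S'}$ is stable, since $H^0(\sG'(-H))=0$. So $2\ge\chi(\sG',\sG')=8+2m-4k$, that is, $k\ge\gamma/2+1$.
\end{proof}

Let $\Sigma_6$ be the cone over $\Gr(2,5)$. Let $\Sigma_7,\dots,\Sigma_{10}$ be $\mathrm{OG}(5,10)$, $\Gr(2,6)$, $\mathrm{LG}(3,6)$ and the adjoint variety of $G_2$. A \emph{section} of $\Sigma_\gamma$ is a smooth transversal intersection with a linear space and, for $\gamma=6$, one quadric. A polarized K3 surface $(S,H)$ is \emph{Brill--Noether general} if $h^0(M)h^0(H-M)<h^0(H)$ for all $M\ne0,H$. We need the following known results.

\begin{theorem}\label{mukai}\
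\begin{enumerate}
\item For $6\le\gamma\le10$, every $Y_\gamma$ is a section of $\Sigma_\gamma$ \cite{Mu02,BKM25}.
\item A Brill--Noether general K3 surface of genus $\gamma$ is a section of $\Sigma_\gamma$ for $6\le\gamma\le10$, and an anticanonical divisor of a smooth $Y_{12}$ for $\gamma=12$ \cite{Mu02}. If $\gamma=6$, $\rho(S)=2$ and $S$ has no elliptic quartic, then $S$ is an anticanonical divisor of $V_5$ \cite[Section 2]{GLT15}.
\item The map from a K3 section of $\Sigma_6$ to $\Gr(2,5)$ is determined by $(S,H)$ up to $\mathrm{PGL}_5$ \cite[Section 2]{DK18}.
\item If $\gamma\ge7$ and $(S,H)$ is very general, the embedding in (2) is unique up to isomorphism \cite{Mu88,BKM25}.
\item For $7\le\gamma\le10$, the linear spaces cutting out K3 sections of $\Sigma_\gamma$ are stable under the semisimple group of $\Sigma_\gamma$ \cite[Section 3]{GLT15}.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{curveexist}
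All cases of Table \ref{tcurve} exist.
\end{proposition}

\begin{proof}
Choose a K3 surface with $\Pic S=\Lambda$. Since $m\ge2$, we may take $H$ ample. In the listed cases a root exists only for $k=m+1$, and then $\Gamma=H-N$ is the only $(-2)$-curve. As $N\cdot\Gamma=k$, the class $N$ is nef.

The primitive class $rH-N$ has square at least $-2$. Either it equals $\Gamma$, or it is nef: for $r\ge2$ and $k=m+1$, its product with $\Gamma$ is $r(m-1)-m-1\ge0$. Since $\Lambda$ is not unimodular, in both cases the class contains a smooth irreducible curve $C$.

It now suffices to embed $(S,H)$ anticanonically in a smooth $Y$ of the given type. Indeed, $S$ is then anticanonical in $\Bl_CY$, with nef normal bundle $N$.

If $k=2$, then $H$ is the sum of two elliptic pencils, and $S$ is a double quadric. So it is a complete intersection of type $(2,4)$ in $\PN(1^4,2)$. If $k\ge3$, then $H$ is very ample, because every elliptic curve on $S$ has degree at least $k$. For $m=2,3,4$, the surface is a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$; in the last case we use $k\ge4$. If $m=3$ and $k\ge4$, the quadric is smooth, since otherwise its planes would cut out elliptic cubics. This settles $\PN_3$ and $Q$.

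We obtain $V_2,V_3,V_4$ by choosing general equations of $S$ and omitting one quadric. We obtain $Y_3,Y_4,Y_5$ by extending the equations generally to one more variable. These threefolds are smooth along the smooth Cartier divisor $S$, and elsewhere by Bertini.

In the other cases $\gamma=m+1\ge6$ and $k\ge\gamma/2+1$. Intersecting with $N$ shows that a decomposition of $H$ into nonzero effective classes has the form $bN+(H-bN)$. Effectivity of $H-bN$ means $bk\le\gamma$, so $b=1$. Then
$$h^0(N)\,h^0(H-N)=2(\gamma+1-k)\le\gamma .$$
So $S$ is Brill--Noether general. We conclude by Theorem \ref{mukai}(2). For $Y_6,\dots,Y_{10}$ we omit one linear equation and use Bertini as before.
\end{proof}

\begin{proposition}\label{curveunique}
Each case of Table \ref{tcurve} is a single family.
\end{proposition}

\begin{proof}
By Proposition \ref{common} we may fix $S$ with $\Pic S=\Lambda$. Since no root is orthogonal to $H$, it embeds in $Y$. The curve $C$ varies in a linear system on $S$. So it suffices to show that the threefolds $Y\supset S$ have an irreducible parameter space.

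\vskip .1cm\noindent
{\bf 1.) $m\le4$.} Here $Y$ is a weighted complete intersection of fixed type; for $Y_3$ we use type $(2,4)$ in $\PN(1^5,2)$. The induced embedding of $S$ is a choice of generators, of prescribed degrees, of $\bigoplus_j H^0(S,jH)$. These choices form an open subset of an affine space. Over it, the forms of a given degree vanishing on $S$ form a vector bundle. This gives the parameter space.

\vskip .1cm\noindent
{\bf 2.) $m=5$.} By Theorem \ref{mukai}(3) we may fix the map $S\to\Gr(2,5)$. Then $V_5$ is the intersection of $\Gr(2,5)$ with the span of $S$. For $Y_6$, a lift to the cone is a section of $H$, and we proceed as in 1.).

\vskip .1cm\noindent
{\bf 3.) $Y_\gamma$ with $7\le\gamma\le10$.} Take two threefolds containing $S$. Theorem \ref{mukai}(1) gives embeddings $j,j'\colon S\to\Sigma_\gamma$. By Lemma \ref{defo} both threefolds deform along with $(S,H)$. Their embeddings deform too, since $H^1(T_{\Sigma_\gamma}|_Y)=0$ by the Koszul complex, Nakano vanishing and the rigidity of $\Sigma_\gamma$.

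For very general $S_t$, Theorem \ref{mukai}(4) gives automorphisms $g_t$ of $\Sigma_\gamma$ with $j'_t=g_tj_t$. The group acts properly on the stable locus. So by (5) a subsequence of the $g_t$ converges as $t\to0$, and we may assume $j=j'$. The threefold sections containing $j(S)$ form an open subset of a projective space.

\vskip .1cm\noindent
{\bf 4.) $Y_{12}$.} Choose a deformation of $(S,H)$ over an algebraic curve through a very general point of the moduli space. By Lemma \ref{defo}, after a base change, any two threefolds containing $S$ deform with it. By Theorem \ref{mukai}(4), after a further base change, their generic fibers are isomorphic by a map fixing the surface. By Lemma \ref{model} the two threefolds coincide. Compare \cite{KLPZ26} for the K-semistable case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{K3}, \ref{length}, \ref{dplow}, \ref{six}, \ref{conic}, \ref{point}, \ref{bounds}, \ref{curveexist} and \ref{curveunique}, the tables are complete, and each entry is one non-empty family. The anticanonical maps are described in Proposition \ref{spanned}.

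The class $L$ is preserved in a family \cite{Wi91}. The numbers $r_X$, $L^3$, $K_X\cdot L^2$ and $k$ distinguish all entries except the two sextic del Pezzo fibrations, which have different $h^{1,2}$. The total is $18+3+(7+7+3+60)=98$.
\end{proof}

\appendix
\section{Tables}

Every entry exists and is a single family. In Tables \ref{tdp}--\ref{tcurve}, $X$ has index one and $|{-}K_X|$ defines an elliptic fibration over $\PN_2$.

\subsection{K3 fibrations (18 families)}\label{tK3}\

\begin{center}
\begin{tabular}{l|l|c}
$\phi$ & $X$ & Families\\\hline
conic bundle & double cover of $\PN_2\times\PN_1$ branched in type $(6,2)$ & 1\\
birational & blow-up of $Y$ in the base curve of a pencil in $|{-}K_Y|$ & 17
\end{tabular}
\end{center}

\subsection{Index two (3 families)}\label{tindex}\

\begin{center}
\begin{tabular}{l|c|l}
$\phi$ & $k$ & A member\\\hline
quadric bundle & 8 & double cover of $\PN_1\times\PN_2$ branched in type $(4,2)$\\
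$\PN_1$-bundle & 12 & divisor of type $(3,1)$ in $\PN_2\times\PN_2$\\
birational & 4 & blow-up of $V_1$ in a general point
\end{tabular}
\end{center}

\subsection{Del Pezzo fibrations (7 families)}\label{tdp}\

\begin{center}
\begin{tabular}{c|l|c}
$K_F^2$ & A member & Ref.\\\hline
2 & double cover of $\PN_1\times\PN_2$ branched in type $(4,4)$ & \ref{dplow}\\
3, 4, 5 & three $(1,1)$-divisors in $\PN_1\times(\text{del Pezzo fivefold})$ & \ref{dplow}\\
6 & $(g_2,g_3)=(4,1)$, $h^{1,2}=5$ & \ref{sixexist}\\
6 & $(g_2,g_3)=(1,3)$, $h^{1,2}=4$ & \ref{sixexist}\\
8 & divisor of type $(3,2)$ in $\PN_1\times\PN_3$ & \ref{length}
\end{tabular}
\end{center}

\subsection{Conic bundles (7 families)}
There is one family for each $\tau=4,\dots,10$; see Theorem \ref{conic}.

\subsection{Contractions of a divisor to a point (3 families)}\

\begin{center}
\begin{tabular}{l|c|l|c}
$(E,E|_E)$ & $k$ & General $Y$ & Ref.\\\hline
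$(\PN_2,\sO(-1))$ & 8 & intersection of three quadrics in $\PN_6$ & \ref{length}\\
$(\text{quadric},\sO(-1))$ & 2 & sextic double solid with one node & \ref{point}\\
$(\PN_2,\sO(-2))$ & 1 & hypersurface of degree $12$ in $\PN(1^3,4,6)$ & \ref{point}
\end{tabular}
\end{center}

\subsection{Blow-ups of a curve (60 families)}\label{tcurve}
The curve $C\subset Y$ has degree $d$ and genus $g$. The elliptic fibers have degree $k$ in $Y$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$Y$ & $k$ & $d$ & $g$ & Families\\\hline
$\PN_3$ & $3,\dots,8$ & $16-k$ & $33-4k$ & 6\\
$Q$ & $4,\dots,9$ & $18-k$ & $28-3k$ & 6\\
$V_2$ & $2,4$ & $8-k$ & $9-2k$ & 2\\
$V_3$ & $3,\dots,6$ & $12-k$ & $13-2k$ & 4\\
$V_4$ & $4,\dots,8$ & $16-k$ & $17-2k$ & 5\\
$V_5$ & $5,\dots,10$ & $20-k$ & $21-2k$ & 6\\\hline
$Y_3$ & $2,3$ & $4-k$ & $3-k$ & 2\\
$Y_4$ & $3,4$ & $6-k$ & $4-k$ & 2\\
$Y_5$ & $4,5$ & $8-k$ & $5-k$ & 2\\
$Y_6$ & $4,5,6$ & $10-k$ & $6-k$ & 3\\
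$Y_7$ & $5,6,7$ & $12-k$ & $7-k$ & 3\\
$Y_8$ & $5,\dots,8$ & $14-k$ & $8-k$ & 4\\
$Y_9$ & $6,\dots,9$ & $16-k$ & $9-k$ & 4\\
$Y_{10}$ & $6,\dots,10$ & $18-k$ & $10-k$ & 5\\
$Y_{12}$ & $7,\dots,12$ & $22-k$ & $12-k$ & 6
\end{tabular}
\end{center}

\end{document}
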